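# Information forks and the complexity of dynamic epistemic logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify model checking in dynamic epistemic logic (DEL) for every class of S5 action types, and plan existence for every class of single-pointed ones. Order the agents by how well they observe events. If two agents are incomparable, model checking is PSPACE-complete and planning is undecidable. If the order is linear with $k\ge2$ levels, then for single-pointed actions model checking is $\Delta^p_k$-complete and planning is $(k-1)$-EXPSPACE-complete. Undecidability holds already for a fixed set of semi-private announcements between two agents, with preconditions of modal depth one. For finite sets of arbitrary action types, we show that model checking is either in P or NP-hard.

## 1. Previous results

**Model checking** is in P for public announcements and PSPACE-complete in general [3, 10]. It remains PSPACE-hard for single-pointed actions [7], even in S5 [17]. De Haan and van de Pol [12] asked for the exact boundary of tractability. For S5 they proved:

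- membership in P for one agent and single-pointed actions without postconditions;
- $\Delta_2^p$-hardness when postconditions are added;
- PSPACE-hardness for one agent with multi-pointed actions, and for two agents with semi-private announcements.

They left open the upper bound in the second case, the one-agent KD45 case, and the case of private announcements. Numerical parameters of the input are analysed in [8, 17].

**Plan existence** is undecidable [6], even for two S5 agents without postconditions [2]. It is decidable for one S5 agent [6], for propositional pre- and postconditions [19], and under a commutativity axiom [9]. It is NP-complete for public announcements and PSPACE-complete for public actions (see [15]). Achilleos [1] recently proved undecidability for preconditions of modal depth one without postconditions, using event models tailored to Post's correspondence problem.

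These results treat particular fragments. We treat all fragments obtained by restricting the frames of the actions, that is, the action signatures of [4].

The distinction between hierarchies and information forks comes from multi-player games and distributed synthesis [11, 16]. Hierarchies were used in [15] for distributed strategies in DEL games with propositional actions. Our setting differs: there is one omniscient planner, conditions are modal, and the initial model need not be hierarchical.

## 2. Definitions and results

Fix a finite nonempty set $Ag$ of agents and infinitely many atoms. An **action type** consists of:

- a finite set $E$ of events, with a relation $R_a$ for each agent;
- a nonempty set $D\subseteq E$ of designated events;
- a set $O\subseteq E$ of *ontic* events, which are allowed to change facts.

We assume that every event is reachable from $D$, since other events do not affect truth. The type is *single-pointed* if $|D|=1$. It is *S5* if its relations are equivalences, then written $\sim_a$.

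An **action** $A$ of this type gives each event $e$ a precondition $\mathrm{pre}(e)$, and each ontic event a finite, possibly empty, list of assignments $p:=\mathrm{post}(e,p)$. These formulas are its *conditions*.

For a Kripke model $M$ with worlds $W$, the product $M\otimes A$ has the worlds $(w,e)$ with $M,w\models\mathrm{pre}(e)$. Relations are componentwise. The valuation of $(w,e)$ is that of $w$, changed by the assignments of $e$ evaluated at $w$. Worlds of iterated products are written $(w,h)$, where the *history* $h$ is a tuple of events.

Formulas use atoms, Boolean connectives, $K_a$, its dual $\hat K_a$, and dynamic operators. The formula $\langle A\rangle\varphi$ holds at $w$ if, for some $d\in D$, the world $(w,d)$ exists and satisfies $\varphi$. Its dual is $[A]\varphi$. Formulas without dynamic operators are *static*. We use the standard facts that bisimilar worlds satisfy the same formulas and that products preserve bisimilarity.

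For a nonempty class $\mathcal T$ of types, consider two problems. In both, all actions in the input are promised to have types in $\mathcal T$.

- $\mathrm{MC}(\mathcal T)$: given a finite pointed model $M,w$ and a formula $\varphi$, does $M,w\models\varphi$?
- $\mathrm{PLAN}(\mathcal T)$: given $M,w$, a finite set of actions with static conditions, and a static goal $\gamma$, is there a sequence of these actions with $M,w\models\langle A_1\rangle\cdots\langle A_m\rangle\gamma$?

Input models are S5, except in Theorem 3.

### The observation order

Let $\mathcal T$ consist of S5 types. Add an auxiliary observer $\nu$, called *Nature*, with
$$e\sim_\nu f\iff e=f,\ \text{ or }\ e,f\notin O\text{ and }e\sim_af\text{ for all }a\in Ag.$$
For observers $x,y\in Ag\cup\{\nu\}$, write $x\preceq y$ if ${\sim_y}\subseteq{\sim_x}$ in every type of $\mathcal T$. Thus $x\preceq\nu$ always holds.

- $\mathcal T$ has a **fork** if two agents are $\preceq$-incomparable.
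- If there is no fork, the **height** $k$ is the number of equivalence classes of observers under $\preceq$.
- $\mathcal T$ has a **choice** if some type has designated events $e\not\sim_\nu f$. Single-pointed classes have none.

**Theorem 1.** Let $\mathcal T$ be any class of S5 types. If it has a fork or a choice, $\mathrm{MC}(\mathcal T)$ is PSPACE-complete. Otherwise $\mathrm{MC}(\mathcal T)$ is in P for $k=1$ and $\Delta_k^p$-complete for $k\ge2$. This holds whether or not conditions may contain dynamic operators.

**Theorem 2.** Let $\mathcal T$ be any class of single-pointed S5 types.

1. If it has a fork, $\mathrm{PLAN}(\mathcal T)$ is undecidable. This holds for a fixed goal and a fixed set of actions, without assignments and with preconditions of modal depth at most one.
2. Otherwise $\mathrm{PLAN}(\mathcal T)$ is in PSPACE for $k=1$ and $(k-1)$-EXPSPACE-complete for $k\ge2$.

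A *semi-private announcement* to a group has two non-ontic events, one of them designated, which exactly the members of the group distinguish. As in [12], the two preconditions may overlap. The theorems give the following.

**Corollary.** Allow semi-private announcements to $m\ge1$ given distinct nonempty proper subsets of $Ag$. If these groups form a chain under inclusion, model checking is $\Delta^p_{m+1}$-complete and planning is $m$-EXPSPACE-complete. Otherwise model checking is PSPACE-complete and planning is undecidable.

Undecidability therefore needs only two agents, two events per action, and modal depth one. This strengthens the multi-agent theorem of [1], and in S5 none of the three numbers can be lowered.

### Arbitrary relations

The *views* of a type are $D$ and the nonempty successor sets $R_a(e)$. Call the type **ambiguous** if some view contains distinct events $e,f$ such that either

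- $e\in O$, or
- $R_b(e)$ and $R_b(f)$ are nonempty and different for some agent $b$.

**Theorem 3.** Let $\mathcal T$ be a finite set of arbitrary types, and let conditions be static. If some type is ambiguous, $\mathrm{MC}(\mathcal T)$ is NP-hard and coNP-hard, even on S5 input models. Otherwise it is in P on all Kripke models.

The three open cases from [12] follow. One agent with single-pointed S5 actions and postconditions has height two, so that problem is $\Delta^p_2$-complete. The other two are in P (Section 7).

### Notation for the proofs

Suppose there is no fork or choice. Pick representatives $a_1\prec\dots\prec a_k$ of the levels, using an agent whenever possible. Only $a_k$ can be $\nu$. In every type, $\sim_{a_1}$ is universal, because it contains all the other relations and relates all designated events.

If $a$ is an agent and $y\not\preceq a$, some type has events with $e\sim_af$ and $e\not\sim_yf$. Call $(e,f)$ an *$(a,y)$-pair*. We use $y=\nu$ only when $a=a_{k-1}$ and $a_k=\nu$. Then every agent confuses $e$ and $f$, so one of them is ontic, and we name that one $e$.

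For a word $u=b_1\cdots b_r$ of agents, put $\hat K_u=\hat K_{b_1}\cdots\hat K_{b_r}$. Any finite set of S5 types has a *covering word* $u$, meaning that every event ends a $u$-labelled path from a designated event. To get one, repeat a list of all agents often enough and use reflexivity to idle.

## 3. Lower bounds for model checking

### 3.1 Probes

As in [12, 17], we record a bit by the presence of a marked world. Take types $\tau_1,\dots,\tau_n$ and an event $e_i$ of each $\tau_i$.

The initial model has worlds $z,w_0,w_1,\dots,w_n$ and universal relations. The actual world is $z$. An atom $z$ holds only at $z$, and an atom $p_i$ holds only at $w_i$ for $i\ge1$. All other atoms are false.

The *probe* $P_i$ at $e_i$ is the action of type $\tau_i$ with precondition $\top$ at $e_i$ and $\neg p_i$ elsewhere. If $e_i$ is ontic, it assigns $q_i:=\top$. There are no other assignments.

After $P_1,\dots,P_n$, the worlds $(z,h)$ and $(w_0,h)$ exist for every history $h$, and $(w_i,h)$ exists iff $h_i=e_i$. Define *tests* $T_i^a=\hat K_ap_i$ for agents $a$, and $T_i^\nu=q_i$ when $e_i$ is ontic. For S5 types,
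$$(w,h)\models T_i^x\iff h_i\sim_xe_i. \tag{1}$$
So formulas built from tests by Boolean and knowledge operators depend only on $h$. In such formulas, $K_a$ quantifies over all histories $h'\sim_ah$.

An *$(a,y)$-bit* is a probe at $e$ for an $(a,y)$-pair $(e,f)$. Its *value* is $T^y_i$ and its *guard* is $T^a_i$. By (1):

- a step along the relation of any agent $b\succeq y$ preserves the value;
- if the guard holds, an $a$-step that changes only this coordinate can produce either value, and it preserves the guard.

### 3.2 A choice gives PSPACE-hardness

Let $Q_1x_1\cdots Q_nx_n\,\psi$ be a quantified Boolean formula (QBF), and let $e\not\sim_\nu f$ be designated. If some agent distinguishes them, call it $y$. Otherwise one of them, say $e$, is ontic, and we put $y=\nu$.

Take $n$ probes at $e$. Replace $\exists x_i$ by $\langle P_i\rangle$, replace $\forall x_i$ by $[P_i]$, and replace $x_i$ in $\psi$ by $T_i^y$. Every designated event is executable at $z$, and $T_i^y$ takes both values as $h_i$ ranges over $D$. So the resulting formula holds iff the QBF is true.

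### 3.3 A fork gives PSPACE-hardness

Let $a,b$ be incomparable. Take $n$ $(a,b)$-bits with values $X=(X_1,\dots,X_n)$, and $n$ $(b,a)$-bits with values $Y=(Y_1,\dots,Y_n)$. Let $G$ be the conjunction of all guards.

From a history satisfying $G$, every $a$-step preserves $Y$, and some $a$-step reaches a $G$-history with any prescribed $X$. The symmetric statement holds for $b$. We copy the assignment back and forth between the two registers.

Put $(c_i,Z^i)=(a,X)$ for odd $i$ and $(c_i,Z^i)=(b,Y)$ for even $i$. Let $C_i=G\wedge\bigwedge_{j<i}(X_j\leftrightarrow Y_j)$, and define
$$\theta_{n+1}=\psi(Z^n),\qquad
\theta_i=\begin{cases}\hat K_{c_i}(C_i\wedge\theta_{i+1})&\text{if }Q_i=\exists,\\ K_{c_i}(C_i\to\theta_{i+1})&\text{if }Q_i=\forall.\end{cases}$$

A $c_i$-step preserves $Z^{i-1}$. The condition $C_i$ forces the first $i-1$ bits of $Z^i$ to copy it and leaves bit $i$ free. By downward induction, $\theta_i$ holds at a $G$-history iff $Q_ix_i\cdots Q_nx_n\psi$ holds under the first $i-1$ bits of $Z^{i-1}$.

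For a covering word $u$, the formula $\langle P_1\rangle\cdots\langle P_{2n}\rangle\hat K_u(G\wedge\theta_1)$ therefore holds iff the QBF is true.

### 3.4 Height $k\ge2$ gives $\Delta_k^p$-hardness

The following problem is $\Delta^p_k$-complete [14]. The input is
$$\Phi(X^1)=\forall X^2\,\exists X^3\cdots QX^{k-1}\ \psi(X^1,\dots,X^{k-1}),$$
where each $X^j$ is a block of $n$ variables. For $k=2$ there are no quantifiers. The question is whether $\Phi$ is satisfiable and its lexicographically greatest solution makes $X^1_n$ true.

Represent each variable of $X^j$ by the value of an $(a_j,a_{j+1})$-bit. Let $G$ be the conjunction of the guards of the blocks $j\ge2$, and put
$$\theta=\neg z\wedge G\wedge K_{a_2}\bigl(G\to\hat K_{a_3}(G\wedge\cdots\psi)\bigr),$$
with one operator for each of $a_2,\dots,a_{k-1}$. For $k=2$ this is $\neg z\wedge\psi$.

An $a_j$-step between $G$-histories preserves $X^1,\dots,X^{j-1}$ and can set $X^j$ freely. Hence, after the probes, $\theta$ is equivalent to $\neg z\wedge G\wedge\Phi(X^1)$. Every value of $X^1$ occurs at some $G$-history.

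We now perform lexicographic elimination, as in [12]. Let $L_i$ be an action of any type in $\mathcal T$, without assignments, in which every event has precondition
$$z\vee X_i^1\vee\neg\hat K_{a_1}(\theta\wedge X_i^1).$$
Up to bisimulation, $L_i$ deletes the worlds that falsify this formula. Since $a_1$ has the universal relation, whether a non-$z$ world is deleted depends only on its value of $X^1$.

These deletions do not change $\theta$ or $X^1$ at surviving non-$z$ worlds. If $a_2=\nu$, the formulas are propositional. Otherwise they inspect only the current $a_2$-class. The value of $X^1$ is constant on that class, so the class survives intact.

Thus $L_i$ discards the solutions with $X_i^1$ false exactly when a remaining solution has $X^1_i$ true. After $L_1,\dots,L_n$, only the greatest solution remains, if there is one. The instance is positive iff $\hat K_{a_1}(\theta\wedge X_n^1)$ then holds.

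## 4. Upper bounds for model checking

Membership in PSPACE is the standard depth-first evaluation [3, 10]. Assume now that there is no fork or choice. We translate the instance into a circuit over histories, in the spirit of symbolic model checking [5], and evaluate the circuit level by level.

### 4.1 Translation

Call a $\sim_\nu$-class an *outcome*. Let $\alpha$ range over all occurrences of dynamic operators in $\varphi$, including those inside conditions. Let $H$ be the set of tuples $h$ that choose an outcome $h_\alpha$ for every $\alpha$. Let $d_\alpha$ be the outcome containing the designated events of $\alpha$.

The levels induce equivalences ${\approx_1}\supseteq\dots\supseteq{\approx_k}$ on $H$, and $\approx_k$ is equality.

We use circuits whose gates denote predicates on $H$. There are tests $[e\in h_\alpha]$, Boolean gates, and *level-$j$ gates* $\Diamond_jg$. The gate $\Diamond_jg$ holds at $h$ iff $g$ holds at some $h'\approx_jh$.

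**Lemma 4.** In polynomial time one can construct a circuit whose value at $(d_\alpha)_\alpha$ is the truth value of $M,w\models\varphi$.

*Proof.* Write $\varphi$ using $\hat K_a$ and $\langle\alpha\rangle$. Give each subformula occurrence a *context*, which is a sequence of operator occurrences. The context of $\varphi$ is empty. If $\langle\alpha\rangle\chi$ has context $\sigma$, then the conditions of $\alpha$ have context $\sigma$, and $\chi$ has context $\sigma\alpha$. Other connectives preserve the context.

Let $S_\sigma(v,h)$ be the set of worlds of $M\otimes\sigma$ over $v\in W$ whose events lie in the outcomes chosen by $h$. An outcome is either a single event or a set of non-ontic events that no agent distinguishes. By induction on $\sigma$, the worlds of $S_\sigma(v,h)$ have the same valuation and the same successors. They therefore satisfy the same formulas.

We build three families of gates:

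- $\mathrm{ex}(\sigma,v)$ says that $S_\sigma(v,h)\neq\emptyset$;
- $\mathrm{at}(\sigma,p,v)$ says that the atom $p$ holds on this set;
- $\mathrm{tr}(\chi,v)$, for $\chi$ with context $\sigma$, says that $\chi$ holds on this set.

The last two need to be correct only when the set is nonempty. For the empty context, $\mathrm{ex}$ and $\mathrm{at}$ are constants. Boolean connectives are translated directly. The remaining rules are
$$\begin{aligned}
\mathrm{ex}(\sigma\alpha,v)&=\mathrm{ex}(\sigma,v)\wedge\textstyle\bigvee_e\bigl([e\in h_\alpha]\wedge\mathrm{tr}(\mathrm{pre}(e),v)\bigr),\\
\mathrm{at}(\sigma\alpha,p,v)&=\textstyle\bigvee_e\bigl([e\in h_\alpha]\wedge g_e\bigr),\\
\mathrm{tr}(p,v)&=\mathrm{at}(\sigma,p,v),\\
\mathrm{tr}(\langle\alpha\rangle\chi,v)&=\mathrm{tr}(\chi,v)\wedge\textstyle\bigvee_{d\in D_\alpha}\mathrm{tr}(\mathrm{pre}(d),v),\\
\mathrm{tr}(\hat K_a\chi,v)&=\Diamond_j\Bigl(\mathrm{clean}_\chi\wedge\textstyle\bigvee_{v'\sim_av}\bigl(\mathrm{ex}(\sigma,v')\wedge\mathrm{tr}(\chi,v')\bigr)\Bigr).
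\end{aligned}$$
Here $j$ is the level of $a$. The gate $g_e$ is $\mathrm{tr}(\mathrm{post}(e,p),v)$ if $e$ assigns $p$, and $\mathrm{at}(\sigma,p,v)$ otherwise.

A tuple $h$ is *clean for $\sigma$* if $h_\beta=d_\beta$ for all $\beta$ inside conditions of members of $\sigma$. It is *clean for $\chi$* if it is clean for the context of $\chi$ and $h_\beta=d_\beta$ for all $\beta$ inside $\chi$. The gate $\mathrm{clean}_\chi$ is the corresponding conjunction of tests.

The circuit has polynomial size. It is acyclic, as one sees by processing subformulas before formulas, and the conditions of an operator before its scope. We show by induction in this order that the gates of $\sigma$, or of $\chi$, are correct at every tuple clean for it.

In every rule but the last, the tuple is also clean for the gates on the right. In the fourth rule, cleanness additionally gives $h_\alpha=d_\alpha$. These rules then restate the semantics.

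In the last rule, a witness $h'$ is clean for $\chi$, so it yields an $a$-successor satisfying $\chi$. Conversely, given such a successor, change the coordinates of $h$ in $\sigma$ to the outcomes of that successor. No member of $\sigma$ lies inside $\chi$ or inside a condition of a member of $\sigma$. So the new tuple is still clean, and it is a witness.

The tuple $(d_\alpha)_\alpha$ is clean for $\varphi$, so $\mathrm{tr}(\varphi,w)$ is the required output. ∎

### 4.2 Evaluation

**Lemma 5.** These circuits can be evaluated in $\Delta^p_k$, where $\Delta^p_1=\mathrm P$.

*Proof.* Order the gates topologically. For $j=k,\dots,1$ we give a $\Delta^p_{k-j+1}$ algorithm $F_j(h,g,t)$. It returns $g(h)$ whenever the table $t$ lists the values at $h$ of all gates of level less than $j$, up to and including $g$.

Level-$k$ gates are identities, so $F_k$ is Boolean circuit evaluation.

For $j<k$, scan the level-$j$ gates up to $g$ in order, adding their values to $t$. On reaching $\Diamond_jg'$, the table holds all earlier gates of level at most $j$. Each of these is constant on the $\approx_j$-class of $h$. Hence $\Diamond_jg'$ holds at $h$ iff
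$$\exists h'\approx_jh:\ F_{j+1}(h',g',t)=1.$$
This is a $\Sigma^p_{k-j}$ query. After the scan, return $F_{j+1}(h,g,t)$. Thus $F_j$ runs in polynomial time with a $\Sigma^p_{k-j}$ oracle.

Finally, $F_1$ needs no table. ∎

This proves Theorem 1.

## 5. A fork makes planning undecidable

Achilleos [1] grows and prunes paths using local tests. We show that two-event actions suffice to operate a path as a queue.

A *queue machine* has finitely many transitions $(q,x,y,q')$, where $q,q'$ are states, $y$ is a letter, and $x$ is a letter or $\varepsilon$. Such a transition takes the configuration $(q,xv)$ to $(q',vy)$. The final state $q_f$ has no transitions.

Ordinary queue automata, which also allow $y=\varepsilon$, simulate Turing machines. To obtain our form, write a padding letter $\#$ instead of $\varepsilon$, and add $(q,\#,\#,q)$ for every $q\ne q_f$. So there is a fixed queue machine for which it is undecidable whether a given configuration with nonempty queue reaches $q_f$.

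We first use semi-private announcements between two agents $a,b$. For $i\in\{a,b\}$, let $\bar\imath$ be the other agent.

### 5.1 Encoding

A *label* is a triple $\ell=(y,q,i)$ of a letter, a state and an agent. The *colours* are an atom $s$ and atoms $\ell,\ell^*$ for each label. Each world has exactly one colour.

A *chain* is a model partitioned into blocks $B_0,\dots,B_m$ and a reservoir $S=B_{m+1}$, as follows.

- $S$ has one world of each colour. Its $s$-world is the actual world.
- For $t\le m$, the block $B_t$ has a label $\ell_t=(y_t,q_t,i_t)$, and the agents $i_t$ alternate.
- A block is either *fresh*, with two worlds coloured $\ell_t$ and $\ell_t^*$, or *used*, with one world coloured $\ell_t$. The used blocks form a nonempty proper initial segment of $B_0,\dots,B_m$.
- $B_t\cup B_{t+1}$ is an $i_t$-class. The remaining classes are $B_0$ for $\bar\imath_0$ and $S$ for $\bar\imath_m$.

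The chain encodes the state $q_m$ and the queue spelled by its fresh blocks. Define formulas of modal depth one:
$$\begin{aligned}
\mathit{res}&=\hat K_as\wedge\hat K_bs,\\
\mathit{last}&=\neg\mathit{res}\wedge(\hat K_as\vee\hat K_bs),\\
\mathit{front}&=\neg\mathit{res}\wedge\bigvee_{\ell=(y,q,i)}\ \bigvee_{\ell'}\bigl((\ell\vee\ell^*)\wedge\hat K_{\bar\imath}\ell^*\wedge\hat K_{\bar\imath}\ell'\wedge\neg\hat K_{\bar\imath}\ell'^*\bigr).
\end{aligned}$$
On a chain, $\mathit{res}$ defines $S$ and $\mathit{last}$ defines $B_m$.

For $t\geq1$, the $\bar\imath_t$-class of $B_t$ is $B_{t-1}\cup B_t$, and these two blocks have different labels. So $\mathit{front}$ says that $B_t$ is fresh and $B_{t-1}$ is used. It fails on $B_0$, and thus defines the first fresh block.

### 5.2 Actions

For each transition $\delta=(q,x,y,q')$ and each $i\in\{a,b\}$, the action $A_{\delta,i}$ has events $e,f$, which $i$ distinguishes and $\bar\imath$ confuses. The designated event $e$ has precondition $\mathit{res}$.

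The precondition of $f$ keeps the $\mathit{res}$-worlds with label $(y,q',\bar\imath)$, starred or not. It also keeps all $\neg\mathit{res}$-worlds except:

- $\mathit{last}$-worlds whose label is not of the form $(\cdot,q,i)$;
- if $x\ne\varepsilon$, $\mathit{front}$-worlds that are starred or whose letter is not $x$.

A clean-up action $C$ has $\mathrm{pre}(f)=\bot$. Its event $e$ keeps everything except the starred $\mathit{front}$-worlds and the $\mathit{last}$-worlds whose state is not $q_f$.

All preconditions are Boolean combinations of colours $c$ and formulas $\hat K_ic$. The $s$-world is always copied by $e$ and never by $f$, so it stays unique.

The goal is $\gamma=\hat K_ag\vee\hat K_bg$, where $g$ says that $\mathit{front}$ holds and the world's label has state $q_f$.

### 5.3 Correctness

*Twins* are worlds coloured $\ell$ and $\ell^*$ that neither agent distinguishes. Call a model *dead* if, in the $\{a,b\}$-component of the $s$-world, every world with an unstarred label has a twin.

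In that component $\mathit{front}$ is false everywhere. So $\gamma$ fails, and every precondition treats twins alike. After an update, the new component projects into the old one. Hence **a dead model stays dead.**

Apply $A_{\delta,i}$ to a chain. There are two cases.

*The action matches:* $(q,i)=(q_m,i_m)$, and $x$ is $\varepsilon$ or the first letter of the queue. Then $f$ copies the old blocks, turning the first fresh block into a used one if $x\neq\varepsilon$. It also makes a fresh block $B'$ from $S$, with label $(y,q',\bar\imath)$. The event $e$ makes a new reservoir $S'$. Agent $i$ has the classes $B_m\cup B'$ and $S'$, while $\bar\imath$ has the class $B'\cup S'$. The result is a chain encoding the successor configuration.

*The action does not match.* Then some fresh block $B_t$ is not copied at all. The new component of the $s$-world consists of copies of worlds from $B_{t+1},\dots,B_{m+1}$. There $\mathit{front}$ is false, and every world with an unstarred label has a twin that is treated alike. So the result is dead. The same argument applies to $C$ when $q_m\ne q_f$.

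If the machine reaches $q_f$, simulate it and then apply $C$ until only the last block is fresh. Now $\gamma$ holds.

If it does not, every reachable model is dead or is a chain encoding a reachable configuration. In the latter case $q_m\neq q_f$, and the $s$-world sees only $S$ and $B_m$. So $\gamma$ never holds.

### 5.4 Arbitrary forks

Let $a,b$ be incomparable in $\mathcal T$. For each $i\in\{a,b\}$ choose an $(\bar\imath,i)$-pair $(e,f)$. These events may be far from the designated event.

Add to the initial reservoir a colourless world marked by an atom $z$, and make it the actual world. Other agents get the identity relation. Realise each action above on the type of the appropriate pair, with preconditions $z\vee\mathrm{pre}(e)$ at $e$, $z\vee\mathrm{pre}(f)$ at $f$, and $z$ elsewhere.

Every action is now always executable. The old preconditions only test colours, so by induction the non-$z$ worlds evolve exactly as before.

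A copy of $z$ exists at every history, and the $s$-world is $a$-related to the copy with its own history. For a covering word $u$, the goal $\hat K_u\hat K_a(s\wedge\gamma)$ therefore holds iff $\gamma$ holds at the unique $s$-world. This proves Theorem 2(1). ∎

## 6. Planning without forks

Put $d=k-1$. Write $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$.

### 6.1 Upper bound

Consider trees with all leaves at depth $d$. Each leaf $h$ is labelled by a partial map from $W$ to valuations of the atoms in the input. Such a tree defines a model. Its worlds are the pairs $(w,h)$ with $w$ in the domain of the label of $h$, and the label gives the valuation. An agent $a$ of level $j$ confuses $(w,h)$ and $(w',h')$ iff $w\sim_aw'$ and $h,h'$ have the same ancestor at depth $j-1$.

The initial model is given by a tree with one leaf. To apply an action, take as new leaves the pairs $(h,c)$, where $c$ is an outcome of the action. Two such leaves share their ancestor at depth $j-1$ iff the old leaves do and $a_j$ confuses the outcomes. Compute the labels by evaluating the conditions. This takes time polynomial in the tree and the action. The resulting model is bisimilar to the product, since it only merges events within an outcome.

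If two sibling subtrees are isomorphic, delete one that does not contain the actual leaf. Mapping it onto its sibling, and fixing everything else, is a bisimulation.

Let $t_j$ count the isomorphism types of fully reduced trees of depth $j$. Then $t_0\le2^{\mathrm{poly}}$ and $t_{j+1}\le2^{t_j}$. The root of a reduced tree of depth $j+1$ has at most $t_j$ children. So reduced trees of depth $d$ have size at most $\exp_d(\mathrm{poly})$.

Guess the plan one action at a time, storing only the reduced tree and its actual leaf. By Savitch's theorem the problem is in $d$-EXPSPACE, or in PSPACE if $d=0$.

### 6.2 Actions can edit trees

For the lower bound let $d\ge1$. We now use trees of depth at most $d$ whose non-root nodes carry *tags*, which are nonempty subsets of a finite set $\Lambda$. Write $v|j$ for the ancestor of $v$ at depth $j$, or for $v$ itself if its depth is at most $j$. Say that $v$ *has bit $(j,p)$* if its depth is at least $j$ and $p$ is in the tag of $v|j$.

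Encode a tree by a model with one *cell* of worlds for each node $v$.

- The cell contains a base world.
- For each $p\in\Lambda$ and each $1\le j\le d$ with $a_{j+1}\ne\nu$, the cell contains a world marked by an atom $p^j$, unless $v$ has bit $(j,p)$.
- If $a_k=\nu$, an atom $p^d$ holds throughout the cell iff $v$ has bit $(d,p)$.
- For $0\le j\le d$, if $a_{j+1}$ is an agent, it confuses the worlds of cells $v,v'$ iff $v|j=v'|j$.

Add an actual world marked $z$. Agent $a_1$ confuses it with every world, and the other representatives confuse it with none. The remaining agents are never mentioned and start with the identity relation.

"Has bit $(j,p)$" is expressed by $\neg\hat K_{a_{j+1}}p^j$, or by $p^d$ when $a_{j+1}=\nu$. Since tags are nonempty, the depth of a node is also expressible. For $j<d$, at a node $v$ of depth at least $j$, the operator $\hat K_{a_{j+1}}(\neg z\wedge\cdot)$ quantifies over the subtree of $v|j$. We can therefore quantify over children, over ancestors, and over the whole tree. Call the resulting formulas *node formulas*. They are constant on cells.

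**Lemma 6.** For $1\le j\le d$, one action of a type in $\mathcal T$ can perform the following step, where all node formulas are evaluated beforehand.

- Require a guard to hold at the root.
- Delete the subtrees of the non-root nodes satisfying a given formula.
- Give one new leaf child to each surviving node of depth $j-1$ that satisfies another given formula. Its tag is $\{p:\theta_p\text{ holds at the parent}\}$, assumed nonempty, for given formulas $\theta_p$.

*Proof.* Take an $(a_j,a_{j+1})$-pair $(e,f)$. Let $f$ copy the surviving cells. Let $e$ copy the cells of the selected parents, omitting the $p^j$-world when $\theta_p$ holds. If $a_{j+1}=\nu$, let $e$ instead assign $p^d:=\theta_p$. Other events copy no cells. Finally, let the designated event, and no other, copy $z$ when the guard holds at the root. This is tested with $\hat K_{a_1}$.

The $f$-copies keep their relations. Agents $a_1,\dots,a_j$ confuse $e$ and $f$, so they place the $e$-copy of a cell $v$ in the same class as its $f$-copy. Higher agents distinguish $e$ from $f$, and for them the cell of $v$ was a class by itself. So its $e$-copy is a class by itself. These are exactly the relations of a new leaf child of $v$, and the copy has the required bits. ∎

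### 6.3 Programs

The root has one *control* child. Its tag stores a line number and an $n$-bit number $\mathit{off}$. A step at depth one can replace this child. In this way we can jump, branch on a node formula, and increment $\mathit{off}$ modulo $2^n$.

Every other instruction has one of two forms:

- delete all nodes satisfying $\chi$;
- give a new child to all nodes of a specified depth satisfying $\chi$.

In all our uses, no relevant node satisfies $\chi$ afterwards. We implement such an instruction by two actions, both guarded by its line number. If some relevant node satisfies $\chi$, the first action performs the instruction. If none does, the second advances the line.

Executable action sequences are then exactly the initial segments of the run of the program. The goal says that the accepting line has been reached.

### 6.4 Counting

We use nested counters in the tradition of Stockmeyer [18]. Put $N_d=2^n$ and $N_i=2^{N_{i+1}}$, so that $N_1=\exp_d(n)$. Besides the control node there are *number*, *borrow* and *spacer* nodes.

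A number node at depth $i$ has a value in $\{0,\dots,N_i-1\}$.

- At depth $d$, its tag stores an $n$-bit number $x$, and its value is $(x-\mathit{off})\bmod N_d$.
- At depth $i<d$, its value is $\sum_{x\in X}2^x$, where $X$ is the set of values of its number children.

"Value zero" is a node formula: it says $x=\mathit{off}$ at depth $d$, and "no number children" at smaller depths. A zero child can be created by one instruction.

For each $2\le i\le d$, the initial tree contains a specially tagged number node $t_i$ of depth $i$ and value zero. It is joined to the root by its own path of spacers.

We define a routine $\mathrm{Dec}_i$ that decrements **all** number nodes of depth $i$ modulo $N_i$. The routine $\mathrm{Dec}_d$ increments $\mathit{off}$. For $1\le i<d$, the routine $\mathrm{Dec}_i$ is:

1. Give a borrow child to every depth-$i$ number node that has none.
2. Under every depth-$i$ number node having both a borrow child and a zero child, delete all borrow children and zero children.
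3. Give a zero child to every depth-$i$ number node having a borrow child and no zero child.
4. Run $\mathrm{Dec}_{i+1}$. If $t_{i+1}$ is not zero, go to line 2.

**Claim.** Suppose $t_{i+1},\dots,t_d$ are zero. Then $\mathrm{Dec}_i$ decrements every depth-$i$ number node and leaves $t_{i+1},\dots,t_d$ zero. Apart from the control node, it creates and deletes no node of depth at most $i$.

*Proof.* Use downward induction on $i$. The case $i=d$ is clear.

Lines 1–3 do not affect the nodes $t_j$ with $j>i$, whose ancestors at depth $i$ are spacers. Each call in line 4 decrements $t_{i+1}$, so there are exactly $N_{i+1}$ rounds.

In round $x=0,1,\dots$, the zero children of a node are those representing its binary digit $x$. While the borrow is present, line 2 changes a digit 1 to 0 and drops the borrow, and line 3 changes a digit 0 to 1. This is binary decrement.

At the end, each surviving old child has its original value again. A child created in round $x$ has been decremented $N_{i+1}-x$ times, so it has value $x$. ∎

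The set of values of the root's number children is now a circular tape of $N_1$ bits, initially blank. The program can read, set and clear position zero, and it can rotate the tape by $\mathrm{Dec}_1$.

A finite control with such a tape simulates a deterministic Turing machine using $\Omega(N_1)$ cells, in the usual way. Encode cells by blocks whose fixed length is a power of two. Write a start marker and the input. Perform each machine step in one sweep, buffering a constant number of cells in the control.

For a machine using space $\exp_d(\mathrm{poly})$, it suffices to take $n$ polynomial in the input length. Since $d$ is fixed, the program, the actions and the initial model have polynomial size. This proves $d$-EXPSPACE-hardness and completes Theorem 2. ∎

For one agent with postconditions, this agrees with the EXPSPACE-completeness of conformant planning [13].

## 7. Proof of Theorem 3

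### Hardness

Let $e,f$ witness ambiguity. They lie in a common view, so some word $u$ labels paths from designated events to each of them.

If $e$ is ontic, take $n$ probes at $e$ and put $X_i=q_i$. Otherwise, swapping $e,f$ if necessary, choose $g\in R_b(e)\setminus R_b(f)$. Take $n$ probes at $g$ and put $X_i=\hat K_bp_i$.

For $h\in\{e,f\}^n$, the formula $X_i$ holds at $(z,h)$ iff $h_i=e$. In the second case this uses that both $R_b(e)$ and $R_b(f)$ are nonempty. Hence
$$\langle P_1\rangle\cdots\langle P_n\rangle\hat K_u\,\psi(X_1,\dots,X_n)$$
holds iff the propositional formula $\psi$ is satisfiable. Negation gives coNP-hardness.

### Algorithm

Suppose no type is ambiguous. For a view $V$, put $V\cdot b=\bigcup_{e\in V}R_b(e)$, and put $\emptyset\cdot b=\emptyset$. Each $e\in V$ has $R_b(e)=\emptyset$ or $R_b(e)=V\cdot b$. So $V\cdot b$ is a view or empty. Words of agents thus act on the views of all types together with $\emptyset$. Let $\mu$ be the number of distinct maps they induce. It is a constant.

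Evaluate each subformula occurrence once, on a whole set $U$ of worlds of a current model. Start with $U=\{w\}$.

- For a Boolean connective, pass $U$ to the subformulas.
- For $K_b\chi$, evaluate $\chi$ on the set of $b$-successors of $U$.
- For $\langle A\rangle\chi$, form the product with $A$, and let $U'$ be its worlds in $U\times D$. Restrict to the submodel generated by $U'$, contract it by bisimulation, and evaluate $\chi$ on the image of $U'$.

Conditions are static, so each operation is polynomial in the current model and the input. It remains to bound the contracted models.

Consider an occurrence with context $\sigma$ of length $m$. By induction there are sets $V_1,\dots,V_m$, each a view or empty, such that every world in $U$ is bisimilar to some $(v,h)\in M\otimes\sigma$ with $h\in\prod_iV_i$. Indeed, $K_b$ replaces each $V_i$ by $V_i\cdot b$, and a dynamic operator appends $D$. So every world reachable from $U$ is represented by a history in one of at most $\mu$ boxes $\prod_i(V_i\cdot u)$.

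For each agent $b$, let the *$b$-cut* of $h$ be the least $i$ with $R_b(h_i)=\emptyset$, if there is one. Take worlds $(v,h)$ and $(v,h')$ whose histories lie in the same box and have the same cuts.

At every stage of the product, their prefixes have identical successor sets. They also have identical valuations, by induction on the stage: the previous prefixes satisfy the same formulas, and the events $h_i,h_i'$ are equal or both non-ontic. So the two worlds are bisimilar.

Each contracted model therefore has at most $\mu\,|W|\,(m+1)^{|Ag|}$ worlds, and the algorithm runs in polynomial time. ∎

### The remaining questions of [12]

We use static conditions and a fixed set of agents, as in the main definitions of [12].

For private announcements, every view is a singleton and there are finitely many types. So model checking is in P.

The algorithm needs only $\mu$ to be bounded, not $\mathcal T$ to be finite. In a one-agent KD45 type with a single designated event $d$, the views are $\{d\}$ and $R(d)$, and $R(e)=R(d)$ for all $e\in R(d)$. Without postconditions these types are unambiguous, and $\mu\le2$ for the whole class. So this case is also in P.

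## References

1. A. Achilleos. An undecidability proof for the plan existence problem. arXiv:2604.22736, 2026.
2. G. Aucher, T. Bolander. Undecidability in epistemic planning. IJCAI 2013.
3. G. Aucher, F. Schwarzentruber. On the complexity of dynamic epistemic logic. TARK 2013.
4. A. Baltag, L. Moss, S. Solecki. Logics for epistemic actions: completeness, decidability, expressivity. arXiv:2203.06744.
5. J. van Benthem, J. van Eijck, M. Gattinger, K. Su. Symbolic model checking for dynamic epistemic logic: S5 and beyond. *J. Logic Comput.* 28, 2018.
6. T. Bolander, M. B. Andersen. Epistemic planning for single- and multi-agent systems. *J. Appl. Non-Classical Logics* 21, 2011.
7. T. Bolander, M. H. Jensen, F. Schwarzentruber. Complexity results in epistemic planning. IJCAI 2015.
8. T. Bolander, A. Lequen. Parameterized complexity of dynamic belief updates: a complete map. *J. Logic Comput.*, 2022, doi:10.1093/logcom/exac010.
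9. A. Burigana, P. Felli, M. Montali, N. Troquard. A semantic approach to decidability in epistemic planning. arXiv:2307.15485.
10. T. Charrier, F. Schwarzentruber. Complexity of dynamic epistemic logic with common knowledge. *Advances in Modal Logic* 12, 2018.
11. B. Finkbeiner, S. Schewe. Uniform distributed synthesis. LICS 2005.
12. R. de Haan, I. van de Pol. On the computational complexity of model checking for dynamic epistemic logic with S5 models. *J. Applied Logics* 8(3), 2021. arXiv:1805.09880.
13. P. Haslum, P. Jonsson. Some results on the complexity of planning with incomplete information. ECP 1999.
14. M. Krentel. Generalizations of OptP to the polynomial hierarchy. *Theoret. Comput. Sci.* 97, 1992.
15. B. Maubert, S. Pinchinat, F. Schwarzentruber. Reachability games in dynamic epistemic logic. arXiv:1905.12422.
16. G. Peterson, J. Reif. Multiple-person alternation. FOCS 1979.
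17. I. van de Pol, I. van Rooij, J. Szymanik. Parameterized complexity of theory of mind reasoning in dynamic epistemic logic. *J. Logic Lang. Inf.* 27, 2018.
18. L. Stockmeyer. *The complexity of decision problems in automata theory and logic.* PhD thesis, MIT, 1974.
19. Q. Yu, X. Wen, Y. Liu. Multi-agent epistemic explanatory diagnosis via reasoning about actions. IJCAI 2013.
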